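\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Otil}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\reach}{\operatorname{reach}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Dynamic Spanners of Weighted Graphs with Exact Stretch\\ and Polylogarithmic Worst-case Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every weighted graph on $n$ vertices has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges. For \emph{unweighted} graphs, Bhattacharya, Saranurak, and Sukprasert [ESA'22] maintain nearly this trade-off under edge insertions and deletions, deterministically, with $O(\log n)$ \emph{amortized} changes to the spanner per update (recourse). Their argument reorders the edges, which weights do not permit. The usual remedy of rounding the weights loses both in stretch and in size.

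We remove both restrictions at a polylogarithmic cost. For every $k\ge1$ and arbitrary positive weights, we give a deterministic algorithm that maintains a $(2k-1)$-spanner with $n^{1+1/k}\polylog(n)$ edges and $\polylog(n)$ \emph{worst-case} recourse. No bound depends on the weights, which the algorithm only compares. For every constant $k$, the size can be reduced to $O(n^{1+1/k})$, matching the static bound, while the worst-case recourse stays polylogarithmic. These results concern recourse only: the algorithms use exhaustive search and do not run in polynomial time.
\end{abstract}

\section{Introduction}

When a dynamic algorithm serves as a subroutine, its next update is often computed from its current output. Its guarantees must then hold against an \emph{adaptive} adversary, and not only against an \emph{oblivious} one that fixes all updates in advance. The caller also pays for every change in the output. The number of changes per update, called the \emph{recourse}, is therefore a basic cost of a dynamic problem, and it bounds the update time from below.

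We study the recourse of \emph{fully dynamic spanners}. An $\alpha$-spanner of an undirected graph $G$ with positive edge weights is a subgraph in which all distances are at most $\alpha$ times those in $G$. The greedy algorithm of Alth\"ofer et al.~\cite{ADDJS} finds a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges whatever the weights are, and this is optimal under the girth conjecture of Erd\H{o}s. In the dynamic problem, such a spanner has to be maintained while edges are inserted and deleted.

For unweighted graphs and an oblivious adversary, this trade-off can be maintained up to logarithmic factors in polylogarithmic amortized time \cite{BKS,FG}, and in polylogarithmic worst-case time when $k$ is constant \cite{BFH}. Against an adaptive adversary, Ausiello, Franciosa, and Italiano \cite{AFI} handle stretch $3$ and $5$ in $O(n)$ amortized time. There are faster algorithms for stretch $3$ \cite{BSS,FKS,HP} and for stretch well above the optimum \cite{BBG,CP}. For recourse, Bhattacharya, Saranurak, and Sukprasert \cite{BSS} cover every $k$. Their main theorem gives a deterministic $(2k-1)$-spanner of an unweighted graph with $O(n^{1+1/k}\log n)$ edges and $O(\log n)$ amortized recourse; see also \cite{KMZ}. They leave worst-case recourse open.

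The proof in \cite{BSS} uses the freedom to run the greedy algorithm in any order, and in particular to scan the current spanner first. With weights, the order is forced. A light edge that enters the spanner after a deletion may close many short cycles with heavier edges that are already there. If these edges stay, the girth argument for the size no longer applies. If they leave, they may be needed again after the next deletion.

The standard way to handle weights is to keep one spanner for each weight value \cite{AFI}, after rounding to powers of $1+\varepsilon$. For weights in $[1,W]$, this gives stretch $(1+\varepsilon)(2k-1)$ and multiplies the size by $O(\varepsilon^{-1}\log W)$. To our knowledge, for no constant $k\ge2$ was it known how to avoid these losses with polylogarithmic recourse, even amortized and against an oblivious adversary. This raises the following question.
\begin{center}
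\emph{Can the static size--stretch trade-off for weighted graphs be maintained\\ with few changes after every single update?}
\end{center}

We show that it can.\footnote{Throughout, $\Otil(\cdot)$ hides a factor $(\log n)^{O(1)}$ whose exponent is an absolute constant, independent of $k$.}

\begin{theorem}\label{thm:main}
For every $k\ge1$, a $(2k-1)$-spanner with $\Otil(n^{1+1/k})$ edges of a fully dynamic $n$-vertex graph with arbitrary positive weights can be maintained deterministically with $\Otil(1)$ worst-case recourse.
\end{theorem}

Being deterministic, the algorithm withstands an adaptive adversary. Theorem~\ref{thm:main} extends the main theorem of \cite{BSS} from unit weights to all weights and from amortized to worst-case recourse. The price is a larger power of $\log n$ and, unlike in \cite{BSS}, superpolynomial computation. The logarithmic factors in the size can be moved into the recourse.

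\begin{theorem}\label{thm:opt}
In the same setting, a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges can be maintained deterministically with $(\log n)^{O(k)}$ worst-case recourse.
\end{theorem}

Thus, for constant $k$, polylogarithmic worst-case recourse costs nothing in stretch and only a constant factor over the static size bound. Table~\ref{tab:results} compares these results with earlier ones.

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{|l|c|c|c|c|}
\hline
\textbf{Ref.} & \textbf{Weights} & \textbf{Stretch} & \textbf{Size} & \textbf{Recourse}\\
\hline\hline
\multicolumn{5}{|l|}{\textbf{Randomized, oblivious adversary}}\\ \hline
\cite{BKS,FG} & unit & $2k-1$ & $O(n^{1+1/k}\log n)$ & $O(k\log^2n)$ amortized\\
\cite{BFH} & unit & $2k-1$ & $\Otil(n^{1+1/k})$ & $2^{O(k)}\log^3n$ worst-case\\
\hline\hline
\multicolumn{5}{|l|}{\textbf{Deterministic}}\\ \hline
\cite{BSS} & unit & $2k-1$ & $O(n^{1+1/k}\log n)$ & $O(\log n)$ amortized\\
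\cite{BSS}, rounded & $[1,W]$ & $(1+\varepsilon)(2k-1)$ & $\Otil(\varepsilon^{-1}n^{1+1/k}\log W)$ & $O(\log n)$ amortized\\
\cite{CP} & $[1,\poly(n)]$ & $\poly(k)$ & $n^{1+O(1/k)}$ & $n^{O(1/k)}$ worst-case\\ \hline
Theorem~\ref{thm:main} & any & $2k-1$ & $\Otil(n^{1+1/k})$ & $\Otil(1)$ worst-case\\
Theorem~\ref{thm:opt} & any & $2k-1$ & $O(n^{1+1/k})$ & $(\log n)^{O(k)}$ worst-case\\
\hline
\end{tabular}
\caption{Recourse of fully dynamic spanners. The result of \cite{CP} is for $512\le k\le(\log n)^{1/49}$. The earlier algorithms run in polynomial time or much faster, while ours do not.}
\label{tab:results}
\end{table}

\head{Techniques.}
We first copy the graph into a layered network in which the edges get lighter along every directed path. An arc $u\to v$ is then spanned as soon as a path from $v$ meets a path that leaves $u$ by a lighter arc. Meeting in the middle in this way is familiar from clustering constructions such as \cite{BS}. Each node keeps a sample of its outgoing arcs, and $u$ buys a few arcs whose sampled descendants cover those of its other neighbors. As in \cite{BBG}, a damaged sample is replaced as a whole. We do this lazily, so that the damage pays for the replacement.

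The difficulty is that a new sample at $v$ could force a purchase at every in-neighbor of $v$. The adversary could repeat this from heavy arcs to light ones, so that no purchase helps with the next. We prevent this by making each repair valid for \emph{all samples that may be used in the future}. We choose the arcs to buy as if we could use the most favorable samples. A concentration argument then shows that the actual samples cover almost all nodes that these imaginary samples cover well.

\head{Organization.}
Section~\ref{sec:main} reduces both theorems to a deletion-only problem on networks. Section~\ref{sec:cover} solves this problem, given a key lemma on repairs that is proved in Section~\ref{sec:patch}. Appendices~\ref{app:samples}, \ref{app:network}, and~\ref{app:reduction} contain the concentration argument, the construction of networks, and the reduction that yields worst-case bounds.

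\section{Weighted Spanners with Near-optimal Recourse}\label{sec:main}

Graphs are simple, and a weight change is a deletion followed by an insertion. We break ties between weights by a fixed rule, so that ``lighter'' is a strict total order. An edge set $H$ \emph{spans} an edge $e$ if $e\in H$, or if the endpoints of $e$ are joined in $H$ by a walk of at most $2k-1$ edges, all lighter than $e$. A subgraph that spans every edge is a $(2k-1)$-spanner.

Let $L=\lceil\log_2n\rceil$. We assume that $n$ exceeds a large absolute constant and that $2\le k\le L$. Indeed, for small $n$ or $k=1$ we can keep all edges, and for $k>L$ we can use $L$ in place of $k$. Fix a trade-off parameter $b\in[1,n]$ and put
\[
\lambda=\big\lceil (n/b)^{1/k}\big\rceil\cdot L^{12}.
\]
For Theorem~\ref{thm:main}, the reader may take $b=1$.

\head{Buying Edges.}
A \emph{buying algorithm} is given a graph and then an online sequence of edge deletions. It buys edges irrevocably. Initially and after each deletion, the bought undeleted edges must span all undeleted edges. Our main task is to prove the following.

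\begin{lemma}\label{lem:dec}
There is a deterministic buying algorithm that, for every $T\ge0$, has bought $O(n^{1+1/k})+\Otil(n\lambda+bT)$ edges after $T$ deletions.
\end{lemma}

This suffices because of a general reduction, proved in Appendix~\ref{app:reduction}.

\begin{lemma}\label{lem:reduction}
Let $S,c\ge1$. Suppose that a deterministic buying algorithm buys at most $S+cT$ edges on every $n$-vertex graph and every sequence of $T$ deletions, for all $T$. Then a subgraph spanning all edges of a fully dynamic $n$-vertex graph can be maintained deterministically with $O(S+cL^3)$ edges and $O(cL^3)$ worst-case recourse.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:opt}]
As $b\le n$, the two lemmas give worst-case recourse $\Otil(b)$ and size $O(n^{1+1/k})+n(n/b)^{1/k}L^{c_0}$ for an absolute constant $c_0$. For Theorem~\ref{thm:main}, take $b=1$. For Theorem~\ref{thm:opt}, take $b=L^{c_0k}$ if this is at most $n$. Otherwise, recompute the greedy spanner after each update, which has recourse at most $n^2\le L^{2c_0k}$.
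\end{proof}

\head{Networks.}
In a \emph{layered digraph}, each arc either leads to the next layer or is \emph{dangling}, meaning that it has no head. A random walk takes a uniform outgoing arc in each step, and stops at a dangling arc or in the last layer. Suppose that every node outside the last layer picks $\lambda$ outgoing arcs uniformly and independently, with repetition. For a subset $X$ of one layer, let
\[
p_X(y)=\P[\,y\text{ is reachable from }X\text{ along picked arcs}\,].
\]
We write $p_x$ for $p_{\{x\}}$, and $p_X(Y)=\sum_{y\in Y}p_X(y)$ for a set or multiset $Y$.

\begin{definition}\label{def:network}
A \emph{network} for a graph $F$ is a layered digraph with layers $V_{-1},V_0,\dots,V_i$, where $1\le i\le k-1$ and each layer has at most $16Ln$ nodes. Nodes in $V_{-1}$ are \emph{sources}. The network comes with an integer $\Delta<n/2$, a set of arcs from $V_{-1}$ to $V_0$ called \emph{demands}, and a set $Z_u\subseteq V_i$ for each source $u$. We require the following.
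\begin{enumerate}
\item[(N1)] Each node is a copy of a vertex, and each non-dangling arc is a copy of an edge of $F$ between the corresponding vertices. An edge has at most $2k$ copies, no two of which leave the same node. Along every directed path the edges get strictly lighter.
\item[(N2)] In each layer except $V_i$, all nodes have the same out-degree, which lies in $[1,2\Delta]$. In-degrees are at most $\Delta$. If one random walk starts at each node of a layer, then every arc is used by at most $b/\Delta$ walks in expectation.
\item[(N3)] We have $|Z_u|\le2k^2\lambda^{i+1}$, and $p_v(Z_u)\ge\lambda^i/(40k^2)$ for every demand $u\to v$.
\end{enumerate}
\end{definition}

We say that an arc is bought, deleted, spanned, or lighter than another arc if this holds for its edge. The next two lemmas are proved in Appendix~\ref{app:network} and Section~\ref{sec:cover}, respectively.

\begin{lemma}\label{lem:network}
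Every $n$-vertex graph with $m\ge8knb\lambda L^3$ edges has a network whose demands are copies of at least $m/(40k^2)$ distinct edges.
\end{lemma}

\begin{lemma}\label{lem:cover}
Given a network for $F$, a deterministic algorithm can keep all undeleted demands spanned by bought undeleted edges of $F$, buying $\Otil(n\lambda+bT)$ edges by the end of the $T$-th deletion, for every $T\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
As long as Lemma~\ref{lem:network} applies, extract a network and continue with the edges that have no copy among its demands. This produces $O(k^2L)$ networks. We run Lemma~\ref{lem:cover} on each of them separately.

There remain $m=\Otil(bn^{1+1/k})$ edges. Put $\kappa=\lceil2km/n^{1+1/k}\rceil=\Otil(b)$. We use a greedy scan with a congestion cap, a device also used in \cite{KMZ}. Scan these edges from light to heavy, and call a bought edge \emph{full} once $\kappa$ stored paths use it. If the endpoints of the scanned edge are joined by a path of at most $2k-1$ non-full edges bought in this scan, store that path. Otherwise, buy the edge.

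At most $2km/\kappa\le n^{1+1/k}$ edges become full. The other bought edges contain no cycle of length at most $2k$, since the heaviest edge of such a cycle would not have been bought. By the girth bound \cite{ADDJS}, there are $O(n^{1+1/k})$ of them. When an edge is deleted, we buy the at most $\kappa$ edges whose stored paths use it.
\end{proof}

\section{Spanning the Demands of a Network}\label{sec:cover}

This section proves Lemma~\ref{lem:cover}. We use the parameters
\[
\gamma=L^{-4},\qquad \eta=L^{-6},\qquad \delta=L^{-12},\qquad R=L^{11}.
\]
From now on, ``node'' refers to $V_0\cup\dots\cup V_i$, and sources are named explicitly. A node of $V_t$ has \emph{mass} $\lambda^{-t}$. We write $\|Z\|$ for the total mass of a set $Z$. For a nonnegative function $\xi$ on the nodes, we write $\|\xi\|=\sum_t\lambda^{-t}\sum_{y\in V_t}\xi(y)$.

\subsection{A Static Family of Samples}

Number the arcs leaving a node $x\notin V_i$ by the residues modulo its out-degree. We will fix residues $g(x,r,j)$ for $r\in[R]$ and $j\in[\lambda]$, called \emph{offsets}. Each further residue $\ell$, called a \emph{shift}, gives a sample at $x$ that consists of the $R$ \emph{blocks}
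\[
B(x,\ell,r)=\{g(x,r,j)+\ell : j\in[\lambda]\},\qquad r\in[R].
\]
A block is a set of at most $\lambda$ arcs. A \emph{configuration} assigns a shift to every node outside $V_i$. A \emph{draw} of a configuration is the random subgraph in which every such node independently keeps one of its $R$ blocks, chosen uniformly. Out-degrees in a draw are at most $\lambda$, which gives the following.

\begin{observation}\label{obs:mass}
In any draw, the nodes of one layer that are reachable from a node $y$ have total mass at most the mass of $y$.
\end{observation}

We need all choices of shifts to behave alike, even when they are made adaptively. An \emph{exploration} from a fixed set $X_0\subseteq V_0$ is a random process that produces sets $X_t\subseteq V_t$ as follows. Given the past, it assigns shifts to the nodes of $X_t$ in any way. These nodes then pick uniform blocks, independently of each other and of the past. The set $X_{t+1}$ is any subset of the heads of the picked arcs. The exploration is \emph{full} if it always keeps all heads. For example, the nodes reachable from $X_0$ in a draw form a full exploration.

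\begin{lemma}[Invariance]\label{lem:samples}
The offsets can be chosen so that the following holds for every exploration $X=X_0\cup\dots\cup X_i$. There is a function $\xi\ge0$ with $\|\xi\|\le2k^2|X_0|/\lambda$ such that
\[
\P[y\in X]-p_{X_0}(y)\le k\gamma+\xi(y)\qquad\text{for all nodes }y.
\]
If the exploration is full, the same bound holds for the absolute value of the left side, and
\[
\E|X\cap Z_u|\ge p_{X_0}(Z_u)-k\gamma|X_0|\lambda^i\qquad\text{for all sources }u.
\]
\end{lemma}

The proof is in Appendix~\ref{app:samples}. We fix such offsets once and for all. The algorithm uses no randomness: it computes all probabilities, and finds all objects whose existence we prove, by enumeration.

\subsection{Maintaining the Samples}

The algorithm maintains a growing set $D$ of \emph{dead} arcs. It consists of the deleted arcs and the overloaded arcs, which are defined in Section~\ref{sec:patches}. All other arcs are \emph{live}. For a node $x$, let $\rho(x)$ be the probability that a random walk from $x$ in the original network uses a dead arc. For an arc $a$, let $\rho(a)$ be this probability for a walk whose first arc is $a$. These values never decrease, and $\rho(x)$ is the average of $\rho(a)$ over the arcs leaving $x$. By (N2),
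\begin{equation}\label{eq:rho}
\sum_{x\in V_t}\rho(x)\le b|D|/\Delta\qquad\text{for each }t\ge0.
\end{equation}

We maintain a \emph{current configuration} $\ell^*$ and buy all non-dangling arcs in its blocks. A demand is \emph{open} if it is neither bought nor deleted. Initially, and whenever $D$ grows, we enforce two rules.
\begin{enumerate}
\item[(R1)] Each $x\notin V_i$ satisfies $\frac1R\sum_{r}\sum_{a\in B(x,\ell^*(x),r)}\rho(a)\le\lambda(\rho(x)+\delta)$. If this fails, we give $x$ a shift for which the left side is at most $\lambda\rho(x)$. One exists by averaging over all shifts.
\item[(R2)] Each open demand $u\to v$ satisfies $\rho(v)\le\delta$. If this fails, we buy the demand.
\end{enumerate}

\begin{lemma}\label{lem:rulecost}
The initial configuration and the two rules buy $\Otil(n\lambda+b|D|)$ edges in total.
\end{lemma}

\begin{proof}
Each choice of a shift buys at most $R\lambda$ edges, so the initial configuration costs $\Otil(n\lambda)$. Between two choices at $x$, the left side of (R1) grows by more than $\lambda\delta$. Since blocks are sets, so does the sum of $\rho(a)$ over all arcs leaving $x$. By \eqref{eq:rho}, these sums total at most $2kb|D|$ over all nodes. Hence there are at most $2kb|D|/(\lambda\delta)$ changes of shift. Also by \eqref{eq:rho}, at most $b|D|/(\Delta\delta)$ nodes $v\in V_0$ have $\rho(v)>\delta$, and each is the head of at most $\Delta$ demands.
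\end{proof}

\begin{lemma}\label{lem:live}
Let $u\to v$ be an open demand and let $0\le t\le i$. In a draw of $\ell^*$, the nodes of $V_t$ that are reachable from $v$, but not along live arcs, have expected mass at most $(k+1)\delta$.
\end{lemma}

\begin{proof}
Call a path \emph{blocked} if its last arc is its only dead arc. Let $h(x)$ be the expected sum of $\lambda^{-\text{length}}$ over the blocked paths from $x$ in the draw. We claim that $h(x)\le\rho(x)+(i-s)\delta$ for $x\in V_s$. This is clear for $s=i$. For $s<i$, split the paths by their first arc. Induction and (R1) give
\[
h(x)\le\frac1{R\lambda}\sum_r\sum_{a\in B(x,\ell^*(x),r)}\big(\rho(a)+(i-s-1)\delta\big)\le\rho(x)+(i-s)\delta.
\]
Every node counted in the lemma is reachable from the end of a blocked path from $v$. By Observation~\ref{obs:mass} and (R2), their expected mass is at most $h(v)\le(k+1)\delta$.
\end{proof}

\subsection{Maintaining Routes via Patches}\label{sec:patches}

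For $v\in V_0$, a configuration $\ell$, and node sets $Z$ and $C$, define
\[
\reach_{v,\ell}(Z\mid C)=\E\,\big\|\{z\in Z:\text{a draw of $\ell$ has a path from $v$ to $z$ with no node in $C$}\}\big\|.
\]
The ends of a path count among its nodes. If this quantity is small, then $C$ nearly separates $v$ from $Z$. Our key lemma finds such a separator, together with paths from $u$ to its nodes, at a cost proportional to $\|Z\|$. The separator works for \emph{every} configuration, although the paths use only the current one.

\begin{lemma}[Patch]\label{lem:patch}
Suppose that (R1) and (R2) hold. For every source $u$ and node set $Z$ there exist
\begin{itemize}
\item a set $A$ of at most $2\|Z\|/\eta$ open demands leaving $u$,
\item a node set $C$ with $\|C\|\le2k^2|A|$, each node of which has a \emph{label} in $A$,
\item a \emph{remainder} $Z'\subseteq C$ with $\|Z'\|\le\|Z\|/2$, and
\item for each $y\in C\setminus Z'$, a path from $u$ to $y$, called its \emph{route},
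\end{itemize}
with the following properties.
\begin{enumerate}
\item[(P1)] The first arc of the route of $y$ is in $A$ and is no heavier than the label of $y$. Its other arcs are live and lie in blocks of $\ell^*$.
\item[(P2)] The nodes whose routes use any given arc have total mass at most $2L^5$.
\item[(P3)] Let $a=(u\to v)$ be an open demand outside $A$, and let $C_{<a}$ be the set of nodes of $C$ whose label is lighter than $a$. Then $\reach_{v,\ell}(Z\mid C_{<a})\le\eta$ for every configuration $\ell$.
\end{enumerate}
\end{lemma}

We prove this in Section~\ref{sec:patch}. We call this data a \emph{patch} with \emph{input} $Z$. When we create a patch we buy $A$, so all arcs on its routes are bought. The mass of a route is the mass of its last node. A route is \emph{intact} until one of its arcs is deleted, and then it is \emph{broken}.

\head{Loads.}
The \emph{load} of an arc is the total mass of all routes ever created through it. After each patch, arcs with load at least $b$ become \emph{overloaded} and join $D$, and we enforce the two rules. This breaks no route. New routes use only live arcs, so no load ever exceeds $b+2L^5$.

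\head{Chains.}
To build a \emph{chain} for $Z$, create a patch with input $Z$, then a patch whose input is the remainder of the first, and so on until the remainder is empty. The inputs have total mass at most $2\|Z\|$. An input of mass below $\eta/2$ forces $A=C=Z'=\emptyset$. Since $\|Z\|\le32Ln$, a chain has at most $2L$ patches.

\head{The Algorithm.}
Each source $u$ starts by building a chain for $Z_u$, which it keeps forever. On top of this chain it maintains a stack of \emph{batches}, following the logarithmic method \cite{BeSa}. A batch consists of a node set, a chain for that set, and a number called its \emph{value}. The patches in all these chains are \emph{active}. They are ordered by their creation times.

When an edge is deleted, we add its copies to $D$ and enforce the two rules. Then every source at which routes of active patches have just been broken does the following.
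\begin{enumerate}
\item Form a new batch. Its set consists of the last nodes of these routes, and its value is the total mass of these routes.
\item While the stack is nonempty and the value of its top batch is at most twice that of the new batch, pop the top batch and discard its chain. Add its set and its value to those of the new batch.
\item Build a chain for the set of the new batch, and push the batch.
\end{enumerate}

\begin{observation}\label{obs:later}
If a node in the set $C$ of an active patch has no intact route in that patch, then it lies in the input of a later active patch of the same source.
\end{observation}

Indeed, a node of the remainder is in the input of the next patch of the same chain. A node whose route breaks enters a new batch. Merging keeps it in some batch above the patch for as long as the patch is active.

By the bound on loads, the routes broken by $T$ deletions have total mass
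\begin{equation}\label{eq:broken}
M\le2kT(b+2L^5).
\end{equation}
As $T\le n^2$, all values lie in $[\lambda^{-k},n^4]$. The logarithm of the ratio of these two bounds is $O(L\log L)$. Values more than halve from one batch of a stack to the next. So a source has at most $L^2$ chains, and at most $2L^3$ active patches.

\head{Analysis of Stretch and Cost.}
The next two lemmas complete the proof of Lemma~\ref{lem:cover}.

\begin{lemma}[Stretch]
Initially and after each deletion, every open demand is spanned by bought undeleted edges.
\end{lemma}

\begin{proof}
Let $a=(u\to v)$ be open. It has been open all along, so (P3) applies to it in every active patch of $u$, and in particular with the present configuration $\ell^*$. Take a draw of $\ell^*$, and let $Y$ be the set of nodes of $Z_u$ reachable from $v$ along live arcs. By (N3) and Lemmas~\ref{lem:samples} and~\ref{lem:live},
\begin{equation}\label{eq:Y}
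\E\|Y\|\ge\frac1{40k^2}-k\gamma-(k+1)\delta\ge\frac1{80L^2}.
\end{equation}

Suppose that, in some draw, a live path from $v$ reaches a node $y\in V_t$ that lies in the set $C_{<a}$ of an active patch of $u$ and has an intact route there. The route followed by the reversed path gives a walk between the endpoints of $a$ with $2t+1\le2k-1$ edges. These edges are bought and undeleted. By (P1) and (N1), they are lighter than $a$. So $a$ is spanned.

Suppose now that this happens in no draw. Fix a draw and a live path from $v$ to some $z\in Y$. The path meets $Z_u$, which is the input of the first patch. Consider the last active patch whose input $Z$ meets the path. The path avoids the set $C_{<a}$ of this patch. Otherwise it would contain a node of that set without an intact route, and by Observation~\ref{obs:later} it would meet a later input. Hence $z$ is reachable from a node that is counted in $\reach_{v,\ell^*}(Z\mid C_{<a})$. Sum over the active patches and apply Observation~\ref{obs:mass} and (P3). This gives $\E\|Y\|\le2L^3\eta=2/L^3$, contradicting \eqref{eq:Y}.
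\end{proof}

\begin{lemma}[Cost]
After $T$ deletions, the algorithm has bought $\Otil(n\lambda+bT)$ edges.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the total mass of the inputs of all patches ever created. The value of a batch is at least the mass of its set. A popped batch is absorbed by one whose value, after the merge, is at least $3/2$ times as large. So each broken route contributes to at most $L^2$ batches for which a chain is built. Since $\|Z_u\|\le2k^2\lambda$, the bound \eqref{eq:broken} gives
\[
\Sigma\le2\big(16Ln\cdot2k^2\lambda+L^2M\big)=\Otil(n\lambda+bT).
\]
The patches buy at most $2\Sigma/\eta$ edges. Their routes have total mass at most $4k^2\Sigma/\eta$ and at most $k$ arcs each. Thus at most $4k^3\Sigma/(\eta b)$ arcs are overloaded, and $b|D|\le2kbT+4k^3\Sigma/\eta$. Lemma~\ref{lem:rulecost} bounds the remaining purchases.
\end{proof}

\section{Patches: Analysis (Proof of Lemma~\ref{lem:patch})}\label{sec:patch}

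We first choose $A$ as if each chosen demand could use a configuration of its own. We then use Lemma~\ref{lem:samples} to pass to the current configuration.

\head{Choosing the Demands.}
We maintain a \emph{random} node set $U$, initially empty, and the deterministic set
\[
C=\{y:\P[y\in U]\ge1/(2k)\}.
\]
Scan the open demands $a=(u\to v)$ leaving $u$ from light to heavy. If $\reach_{v,\ell}(Z\mid C)\le\eta$ for every configuration $\ell$, skip $a$. Otherwise, add $a$ to $A$ and let $\ell_a$ be a configuration that violates this inequality. Take a draw of $\ell_a$, independent of all earlier draws. Let $U_a$ be the set of nodes reachable from $v$ in this draw by a path with no node in $U$. Replace $U$ by $U\cup U_a$, and give the label $a$ to the nodes that now enter $C$.

When $a$ is scanned, the current set $C$ is exactly $C_{<a}$. So (P3) holds. The sets $U_a$ are disjoint, and $\|U_a\|\le k$ by Observation~\ref{obs:mass}. Hence $\|C\|\le2k\,\E\|U\|\le2k^2|A|$.

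To bound $|A|$, consider the step that adds $a$, and condition on the draw of $\ell_a$. A path from $v$ has at most $k$ nodes. If it avoids $C$, then by a union bound it avoids the independent set $U$ with probability at least $1/2$. Therefore
\[
\E\|U_a\cap Z\|\ge\tfrac12\reach_{v,\ell_a}(Z\mid C_{<a})>\eta/2.
\]
Disjointness now gives $|A|\le2\|Z\|/\eta$.

\head{Passing to the Current Configuration.}
List $A$ from light to heavy, and let $\mathcal I$ be the family of dyadic intervals of this list. Since $|A|<n$, every prefix is a union of at most $L$ intervals of $\mathcal I$, and $\sum_{I\in\mathcal I}|I|\le L|A|$. For $I\in\mathcal I$, let $X_I$ be the set of heads of its arcs, and let $U_I=\bigcup_{a\in I}U_a$.

\begin{claim}
The set $U_I$ is an exploration from $X_I$.
\end{claim}

\begin{proof}
The heads of the arcs in $A$ are distinct by (N1), so $U_I\cap V_0=X_I$. Reveal the draws of all $a\in A$ together, one layer at a time. The blocks in the layers before $V_t$ determine all sets $U_a\cap V_t$. A node $x\in U_I\cap V_t$ lies in exactly one $U_a$. Give it the shift $\ell_a(x)$ and the block that it keeps in the draw of $\ell_a$. These blocks are uniform, and independent of each other and of the past. Their heads include all of $U_I\cap V_{t+1}$.
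\end{proof}

Let $U_I^*$ be the set of nodes reachable from $X_I$ along live arcs in a draw of $\ell^*$. Apply Lemma~\ref{lem:samples} to $U_I$ and to the full exploration from $X_I$ in a draw of $\ell^*$, comparing both with $p_{X_I}$. Then account for dead arcs by applying Lemma~\ref{lem:live} to each arc of $I$ and each layer. We obtain a function $\xi_I\ge0$ such that
\begin{equation}\label{eq:transfer}
\P[y\in U_I^*]\ge\P[y\in U_I]-2k\gamma-\xi_I(y)\qquad\text{for all }y,
\end{equation}
where, using $\lambda\ge1/\delta$,
\[
\|\xi_I\|\le|I|\big(4k^2/\lambda+k(k+1)\delta\big)\le6L^2\delta|I|.
\]

Put $\theta=1/(8L^2)$. For $y\in C$, split the prefix of $A$ that ends at the label of $y$ into at most $L$ intervals of $\mathcal I$. One of them, which we call $I(y)$, satisfies $\P[y\in U_{I(y)}]\ge1/(2kL)\ge4\theta$. Define the remainder as $Z'=\{y\in C:\xi_{I(y)}(y)>\theta\}$. Then
\[
\|Z'\|\le\frac1\theta\sum_{I\in\mathcal I}\|\xi_I\|\le48L^5\delta|A|\le\frac{96L^5\delta}{\eta}\|Z\|=\frac{96}{L}\|Z\|\le\frac{\|Z\|}2.
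\]

\head{Choosing the Routes.}
Since $2k\gamma\le\theta$, inequality \eqref{eq:transfer} gives $\P[y\in U^*_{I(y)}]\ge\theta$ for each $y\in C\setminus Z'$. Take $L^4$ independent draws of $\ell^*$. The probability that $y\notin U^*_{I(y)}$ in all of them is at most $e^{-L^2/8}$. By a union bound, we can fix the draws so that every $y\in C\setminus Z'$ has a live path from $X_{I(y)}$ in one of them. The route of $y$ is this path, preceded by the corresponding arc of $I(y)$. This proves (P1).

Finally, fix an arc. The routes that use it and come from one draw end at nodes reachable from its head in that draw. By Observation~\ref{obs:mass}, these nodes have mass at most $k$. Summing over the $L^4$ draws proves (P2). \qed

\section{Conclusion}

Arbitrary weights and worst-case guarantees cost only polylogarithmic factors in the size and recourse of dynamic $(2k-1)$-spanners, and nothing in the stretch. For constant $k$, the static size bound can be kept as well.

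We have not reached the ideal combination of size $O(n^{1+1/k})$ and constant recourse for all $k$, and we know no lower bound that excludes it. We also do not know how to obtain our bounds in polynomial time. The main obstacles are the search over configurations in Section~\ref{sec:patch} and the search over deletion sequences in Appendix~\ref{app:reduction}. The further goal posed in \cite{BSS}, polylogarithmic update time against an adaptive adversary, is not addressed here.

\appendix

\section{Proof of Lemma~\ref{lem:samples}}\label{app:samples}

We use the concentration inequality for self-bounding functions.

\begin{lemma}[\cite{BLM}]\label{lem:blm}
Let $f\ge0$ be a function of finitely many independent random variables. Suppose that for each $j$ there is a function $f_j$ that does not depend on the $j$-th variable, such that $0\le f-f_j\le1$ and $\sum_j(f-f_j)\le f$. Then $\P[|f-\E f|\ge x]\le2\exp\big(-x^2/(2\E f+2x/3)\big)$ for all $x>0$.
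\end{lemma}

\head{One Step.}
Consider a nonempty set $X\subseteq V_s$ with $0\le s<i$, together with a shift for each of its nodes. Let $X'$ be the set of heads obtained when these nodes pick independent uniform blocks. For a node $y$ in a later layer, put $q(y)=\E\,p_{X'}(y)$. The expectation is over the blocks only, so $q$ depends on the offsets.

\begin{claim}\label{cl:step}
The offsets can be chosen so that, for all such $X$ and all shifts,
\begin{enumerate}
\item[(a)] for each $t>s$, at most $2|X|\lambda^{t-s-1}$ nodes $y\in V_t$ have $|q(y)-p_X(y)|>\gamma$;
\item[(b)] $q(Z_u)\ge p_X(Z_u)-\gamma|X|\lambda^{i-s}$ for every source $u$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose all offsets uniformly and independently. For fixed $X$ and fixed shifts, $q(y)$ then has mean $p_X(y)$. Let $Y$ be a multiset in $V_t$, where $t>s$. Suppose that $p_X(Y)\le\nu$, and that $p_x(Y)\le\mu$ for all $x\in V_{s+1}$. We first show that
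\begin{equation}\label{eq:tail}
\P\big[|q(Y)-p_X(Y)|\ge\gamma\nu\big]\le2\exp\big(-\gamma^2R\nu/(3\mu)\big)=2\exp\big(-L^3\nu/(3\mu)\big).
\end{equation}
Let $f=Rq(Y)/\mu$, and let $f_j$ be the same quantity when the $j$-th offset is omitted from its block. That block is picked with probability $1/R$, and one head contributes at most $\mu$ to $p_{X'}(Y)$. Hence $0\le f-f_j\le1$. Next, condition on the picked blocks and on the later random arcs in the definition of $p_{X'}$. For each reached member of $Y$, there is at most one offset whose omission makes it unreachable. Taking expectations gives $\sum_j(f-f_j)\le f$. So \eqref{eq:tail} follows from Lemma~\ref{lem:blm}.

We apply \eqref{eq:tail} to two kinds of tests:
\begin{itemize}
\item $Y=Z_u$, with $\mu=\lambda^{i-s-1}$ and $\nu=|X|\lambda^{i-s}$;
\item each multiset $Y$ of $|X|$ nodes of one later layer with $\max_{x\in V_{s+1}}p_x(Y)\le3L$, with $\mu=3L$ and $\nu=|X|$.
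\end{itemize}
A test fails if the event in \eqref{eq:tail} occurs, which has probability at most $2\exp(-L^2|X|/9)$. There are at most $n^2/3$ nodes and sources, and each node has fewer than $n$ shifts. So there are at most $n^{6j}$ choices of a set $X$ of size $j$, its shifts, and a test. As $\sum_{j\ge1}2n^{6j}e^{-L^2j/9}<1$, some choice of offsets passes all tests. The tests of the first kind give (b).

Suppose that (a) fails. Then there are at least $|X|\lambda^{t-s-1}$ nodes of $V_t$ at which $q-p_X$ has the same sign and absolute value above $\gamma$. Form $Y$ by sampling $|X|$ of them uniformly with repetition. For $x\in V_{s+1}$ we have $p_x(V_t)\le\lambda^{t-s-1}$. So $p_x(Y)$ is a sum of independent $[0,1]$-valued variables with total mean at most $1$. It follows that $\E\,2^{p_x(Y)}\le e$, and thus $\P[p_x(Y)>3L]\le e/n^3$. By a union bound over $x$, some outcome $Y$ is a test of the second kind. This test fails, which is a contradiction.
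\end{proof}

\head{All Steps.}
Consider an exploration and a node $y\in V_t$. For $s<t$, call $y$ \emph{exceptional at step $s$} if $|q(y)-p_{X_s}(y)|>\gamma$ for the set $X_s$ and the shifts assigned to it. Let $\xi(y)$ be the expected number of such steps. Since $|X_s|\le|X_0|\lambda^s$, Claim~\ref{cl:step}(a) gives $\sum_{y\in V_t}\xi(y)\le2k|X_0|\lambda^{t-1}$. Hence $\|\xi\|\le2k^2|X_0|/\lambda$.

Given the past and the shifts at step $s$, the expectation of $p_{X_{s+1}}(y)$ is at most $q(y)$, with equality for a full exploration. Moreover, $|q(y)-p_{X_s}(y)|$ is at most $1$ at exceptional steps and at most $\gamma$ at the others. Sum over $s<t$, and note that $p_{X_t}(y)$ is the indicator of $y\in X_t$. This proves both bounds on $\P[y\in X]$. In the same way, Claim~\ref{cl:step}(b) shows that $\E\,p_{X_s}(Z_u)$ drops by at most $\gamma|X_0|\lambda^i$ in each step of a full exploration. \qed

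\section{Proof of Lemma~\ref{lem:network}}\label{app:network}

\head{A Digraph with Descending Paths.}
Put $\Delta=\lfloor m/(4kn)\rfloor$, so that $b\lambda L^3\le m/(8kn)\le\Delta<n/2$. At each vertex $v$, rank the incident edges from light to heavy. For $1\le j\le\lfloor\deg(v)/\Delta\rfloor$, the \emph{group} $(v,j)$ consists of the edges with rank in $((j-1)\Delta,j\Delta]$. The number $N$ of groups satisfies $2m-n\Delta\le N\Delta\le2m$. Thus $7kn\le N\le16kn$ and $N\Delta\ge m$.

Create layers $0,\dots,k$, each with one node per group. The node of $(v,j)$ is a copy of $v$. Outside layer $k$, it has one arc for each edge $vv'$ of its group. If the rank of this edge at $v'$ lies in $(j'\Delta,(j'+1)\Delta]$ with $j'\ge1$, the arc leads to the node of $(v',j')$ in the next layer. Otherwise it dangles. All edges of the group $(v',j')$ are lighter than $vv'$, so (N1) holds.

Out-degrees equal $\Delta$ and in-degrees are at most $\Delta$. So a walk started at a uniform node of a layer visits each node with probability at most $1/N$. At most $n\Delta$ arcs per layer dangle. Hence a walk started at a uniform node of layer $0$ reaches layer $k$ with probability at least $1-kn/N\ge6/7$.

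\head{Shrinking the Last Layer.}
Keep each node of layer $k$ independently with probability $1/b$. Since $\Delta/b\ge L^3$, the inequalities of Markov and Chernoff give an outcome with two properties. First, at most $2N/b$ nodes are kept. Second, each node of layer $k-1$ with $d$ non-dangling arcs has $d/b\pm\Delta/(4b)$ arcs into kept nodes. Remove all other arcs leaving layer $k-1$, and pad the out-degrees in this layer to $\lceil2\Delta/b\rceil\le3\Delta/b$ with dangling arcs. The resulting digraph satisfies (N1) and (N2). The walk from layer $0$ now reaches layer $k$ with probability at least $(6/7-1/4)/3>1/5$.

\head{Thin Paths.}
Call a path $x_0,\dots,x_j$ \emph{thin} if $p_{x_s}(x_t)<1/(2k^2)$ for all $s<t$. A single arc is thin, because $p_{x_0}(x_1)\le\lambda b/\Delta\le L^{-3}$.

\begin{claim}\label{cl:thin}
If $w$ lies $j$ layers after $v$, then
\[
p_v(w)\ge\tfrac12\lambda^j\cdot\P[\text{the first $j$ steps of a random walk from $v$ form a thin path to $w$}].
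\]
\end{claim}

\begin{proof}
Let every node pick $\lambda$ arcs as in the definition of $p_v$, and number its picks. Each word in $[\lambda]^j$ then traces a random walk from $v$. Fix a word, and condition on its tracing a given thin path $x_0,\dots,x_j$ that ends at $w$. This fixes $j$ picks.

Suppose that another word also ends at $w$. Let $x_s$ be the node at which it first uses a different pick, and let $x_t$ be the next node of the path that it visits. Then $x_t$ is reachable from $x_s$ without the fixed picks. The other picks are unconditioned, so this event has probability at most $p_{x_s}(x_t)<1/(2k^2)$. There are at most $k^2$ pairs $(s,t)$. So with conditional probability at least $1/2$, our word is the only one that ends at $w$. These events are disjoint for different words, and summing over the $\lambda^j$ words proves the claim.
\end{proof}

\head{Choosing the Layers and Demands.}
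Sum Claim~\ref{cl:thin} over the nodes $w$ of layer $k$. The walk from layer $0$ forms a thin path to layer $k$ with probability at most $4N/(b\lambda^k)\le1/10$. So with probability at least $1/10$ it reaches layer $k$ and is not thin. In that case it contains a \emph{critical} path, that is, a path that is not thin but all of whose proper subpaths are thin.

There are at most $k^2$ choices for the first layer and the length of this path. Hence, for some layer and some $i$, the first $i+1$ steps of a walk from a uniform node of that layer form a critical path with probability at least $1/(10k^2)$. Here we used that the walk from layer $0$ visits each node before layer $k$ with probability at most $1/N$. As single arcs are thin, $i\ge1$. Keep these $i+2$ layers and rename them $V_{-1},\dots,V_i$. Each source has exactly $\Delta$ arcs.

Call an arc leaving $V_{-1}$ a demand if a walk that starts with it is critical after $i+1$ steps with probability at least $1/(20k^2)$. By averaging, there are at least $N\Delta/(20k^2)\ge m/(20k^2)$ demands. An edge has at most two copies among them.

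Finally, let $Z_u=\{w\in V_i:p_u(w)\ge1/(2k^2)\}$. Since $p_u(V_i)\le\lambda^{i+1}$, we have $|Z_u|\le2k^2\lambda^{i+1}$. A critical path that starts with $u\to v$ and has $i+1$ arcs ends in $Z_u$, and its part from $v$ onwards is thin. For a demand, Claim~\ref{cl:thin} therefore gives $p_v(Z_u)\ge\lambda^i/(40k^2)$. This proves (N3). \qed

\section{From Buying Algorithms to Worst-case Recourse}\label{app:reduction}

Here we prove Lemma~\ref{lem:reduction}. The idea is to simulate expensive deletions before the adversary makes them, while keeping the edges concerned in the spanner.

For a sequence $\sigma$ of distinct edges, let $H(\sigma)$ consist of the edges of $\sigma$ and all edges that the given algorithm has bought after deleting $\sigma$. This set only grows when $\sigma$ is extended. After increasing $c$ by one, we have $h(\sigma):=|H(\sigma)|\le S+c|\sigma|$. If $\sigma$ contains all edges that have really been deleted, then the undeleted edges of $H(\sigma)$ span every undeleted edge. Indeed, such an edge either lies in $\sigma$ or is spanned by $H(\sigma)\setminus\sigma$.

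\head{Stable Sequences.}
Call $\sigma$ \emph{$j$-stable} if $h(\sigma\tau)-h(\sigma)\le jc|\tau|$ for every extension $\sigma\tau$. Let $\sigma^*$ maximize $h(\sigma)-2c|\sigma|$. It is $2$-stable. The maximum is nonnegative, so $c|\sigma^*|\le S$ and $h(\sigma^*)\le2S$.

\begin{claim}\label{cl:stable}
Let $\sigma$ be $j$-stable and let $Q$ be a set of edges. Then $\sigma$ has a $(j+1)$-stable extension $\sigma'$ that contains $Q$ and satisfies $h(\sigma')-h(\sigma)\le j(j+1)c|Q|$.
\end{claim}

\begin{proof}
Append the missing edges of $Q$ to $\sigma$ to obtain $\sigma_1$. Choose $\tau$ to maximize $h(\sigma_1\tau)-(j+1)c|\tau|$. Then $\sigma'=\sigma_1\tau$ is $(j+1)$-stable. Comparing $\tau$ with the empty sequence and using the stability of $\sigma$, we get
\[
(j+1)c|\tau|\le h(\sigma')-h(\sigma)\le jc(|Q|+|\tau|).
\]
Thus $|\tau|\le j|Q|$, and the bound follows.
\end{proof}

\head{Deletions in the Worst Case.}
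Let $J=2L$, so that there are fewer than $2^J$ deletions. For each level $0\le j\le J$ and each time $t$ divisible by $2^j$, we define a $(J-j+2)$-stable sequence $\sigma_{j,t}$ that contains the first $t$ deleted edges. We set $\sigma_{j,0}=\sigma^*$ and buy $H(\sigma^*)$ at the start.

For $t>0$ we have $j<J$. Let $t'$ be the largest multiple of $2^{j+1}$ that is at most $\max\{0,t-2^{j+1}\}$, so that $t-t'<2^{j+2}$. Obtain $\sigma_{j,t}$ by applying Claim~\ref{cl:stable} to $\sigma_{j+1,t'}$ and the edges deleted in $(t',t]$. The set $H(\sigma_{j,t})\setminus H(\sigma_{j+1,t'})$ has $O(cL^22^j)$ edges. We buy them evenly over the steps $t,\dots,t+2^j-1$. Summed over all levels, this is $O(cL^3)$ purchases per step.

By downward induction on $j$, all of $H(\sigma_{j,t})$ is bought by the end of step $t+2^j-1$. Indeed, $H(\sigma_{j+1,t'})$ is bought either at the start or by step $t'+2^{j+1}-1<t$. In particular, $H(\sigma_{0,t})$ is bought by the end of step $t$. We have thus obtained a buying algorithm that buys at most $2S$ edges initially and $O(cL^3)$ edges after each deletion.

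\head{Insertions.}
We finish by rebuilding in the background \cite{Ove}. Let $P=\lceil S/(cL^3)\rceil$, and regard a reinserted edge as a new edge. After every $P$ updates, start an instance of the algorithm above on a snapshot of the current graph. It ignores all updates other than deletions of edges of its snapshot. It passes through four periods of $P$ updates each.
\begin{enumerate}
\item Its initial purchases are added to the output at an even rate.
\item It processes the updates made since the snapshot, two per step, and catches up.
\item It is \emph{in service}, and processes each update as it arrives.
\item Its edges are released at an even rate.
\end{enumerate}
The instance for the initial graph is in service throughout the first $3P$ updates, and its initial purchases form the initial output. In addition, each inserted edge is held for $3P$ updates. The output consists of the undeleted edges that are held in this way or by some instance.

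At all times some instance is in service, and each present edge either belongs to its snapshot or was inserted within the last $3P$ updates. So the output spans every edge. There are $O(1)$ instances at a time, each holding $O(S+cL^3P)=O(S+cL^3)$ edges. Each of them changes $O(cL^3)$ edges of the output per update. \qed

\end{document}
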